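# A short proof of the ℓ^p estimate for spherical averages on hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nica proved that, for $1<p<2$, averaging over the sphere $S(n)$ of a non-elementary hyperbolic group has $\ell^p$-operator norm comparable to $|S(n)|^{-1/p'}$. We give a short proof starting from the four-point definition of hyperbolicity. One counting lemma is used twice. A double count turns it into Coornaert's growth estimate, which the original proof takes as an input. Hölder's inequality and a geometric series then turn it into the norm estimate.

## 1. Introduction

Let $\Gamma$ be a group with identity $e$ and a finite symmetric generating set. Write $|g|$ for word length, $d(x,y)=|x^{-1}y|$ for the word metric, and $S(n)=\{g:|g|=n\}$. For a finite non-empty set $S\subseteq\Gamma$, put
$$\lambda_S\phi(h)=\frac1{|S|}\sum_{g\in S}\phi(g^{-1}h).$$
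Throughout, $1/p+1/p'=1$.

**Theorem 1** (Nica [9, Theorem 2.4]). *Let $\Gamma$ be an infinite hyperbolic group with any word length, and let $1<p<2$. There is a constant $C$ such that, for all $n\ge0$,*
$$|S(n)|^{-1/p'}\le\|\lambda_{S(n)}\|_{p\to p}\le C\,|S(n)|^{-1/p'}.$$

Nica states this for non-elementary groups, which is the case of interest. Our proof does not use that hypothesis.

### Previous work

For free groups with their standard generators, the norm was computed exactly by Cohen [3] for $p=2$ and by Pytlik [10] for general $p$. For non-elementary hyperbolic groups and $p=2$, its order is $(n+1)|S(n)|^{-1/2}$, by Nica [8].

The only proof of Theorem 1 that I know in the literature is the one in [9]. It has four ingredients:

1. A weighted operator norm inequality built from a cocycle.
2. A three-case estimate for exponential sums of the Busemann cocycle, followed by a choice of scaling parameter.
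3. The existence of rough medians in hyperbolic graphs, and a bound on the size of slices of rough geodesic segments.
4. Coornaert's theorem [4] that $|S(n)|\asymp q^n$ for some $q>1$, proved in [4] using Patterson–Sullivan measures on the boundary.

There are two related lines of work. Naor and Tao [7] count the pairs at distance $n$ between two finite subsets of a tree, and Fujiwara and Nevo [5] extend their method to prove the Hardy–Littlewood maximal inequality on hyperbolic groups. Saks and Yehuda [11, Theorem 6.10] give a combinatorial proof of the expansion of spheres, which is a corollary of Theorem 1. Both [5] and [11] take the growth estimate as an input.

### What is new

The contribution is the proof in Section 2, which assumes none of the four ingredients.

- Ingredients 1 and 2 are replaced by the unweighted Hölder inequality and one geometric series. There is no weight or parameter to choose.
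- Ingredient 3 is replaced by one application of the four-point inequality (Lemma 2).
- Ingredient 4 is deduced from that same lemma in a few lines, with an explicit constant (Lemma 3).

The only outside tools are Hölder's inequality, $\ell^p$ duality, and Fekete's lemma on submultiplicative sequences. We use no boundary, free subgroup, non-amenability, rapid decay or interpolation. Section 3 shows that the same Hölder step recovers the more general bounds of [9], with the same exponents.

### Sources of the ideas

Lemma 2 is a form of the familiar fact that the intersection of two balls in a hyperbolic space lies in a ball of about the radius it would have in a tree. It plays the role of the horospherical count inside [9, Lemma 4.3]. Sorting pairs of points by their distances from a base point goes back to Haagerup [6], and is also used in [7, Lemma 5.1].

Besson, Courtois, Gallot and Sambusetti [1] compare volumes by double counting intersections of balls. Deducing purely exponential growth from a supermultiplicative inequality is standard. Such inequalities are usually obtained by inserting suitable connecting elements between group elements, as in [12]. Here no such elements are needed.

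## 2. Proof of Theorem 1

We use Gromov's four-point definition of hyperbolicity [2, Chapter III.H.1]: there is an integer $\delta\ge0$ such that, for all $x,y,z,w\in\Gamma$,
$$d(y,z)+d(x,w)\le\max\{\,d(y,x)+d(z,w),\ d(y,w)+d(z,x)\,\}+\delta. \tag{1}$$
Let $s(n)=|S(n)|$. For real $r\ge0$, let $b(r)$ be the number of elements in a closed ball of radius $r$; this does not depend on the centre. Set
$$D=\delta+1,\qquad K=b(2D+1).$$

**Lemma 2.** *Let $x\in\Gamma$, and let $n,t$ be integers with $|t|\le n$. At most $b\big(\frac{n+t}2+D\big)$ elements $y$ satisfy*
$$d(x,y)\le n\quad\text{and}\quad |y|-|x|\le t.$$

*Proof.* Put $k=\lfloor\frac{n-t}2\rfloor\ge0$. Both $n-k$ and $t+k$ are at most $\frac{n+t}2+1$.

If $k>|x|$, then every such $y$ has $|y|<t+k$, and we are done.

Otherwise, choose $z$ on a geodesic from $x$ to $e$ with $d(z,x)=k$, so that $|z|=|x|-k$. By (1) with $w=e$, every such $y$ satisfies
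$$d(y,z)+|x|\le\max\{\,n+|x|-k,\ |x|+t+k\,\}+\delta.$$
So all these $y$ lie in the ball of radius $\frac{n+t}2+D$ about $z$. ∎

**Lemma 3** (Coornaert's estimate). *There is $q\ge1$ such that $q^n\le s(n)\le Kq^n$ for all $n\ge 0$.*

*Proof.* Since $\Gamma$ is infinite, $s(n)\ge1$. Cutting geodesic words in two gives $s(m+n)\le s(m)s(n)$. By Fekete's lemma, $s(n)^{1/n}$ converges to $q=\inf_{n\ge1}s(n)^{1/n}\ge1$. This gives the lower bound. Since $b(n)=s(0)+\dots+s(n)$, it also gives $b(n)^{1/n}\to q$.

The upper bound is trivial for $n\le D$. Let $n>D$ and put $t=n-2D-2$, so that $|t|\le n$. For an integer $m\ge0$, consider the $b(m)b(n)$ pairs $(x,y)$ with $|x|\le m$ and $d(x,y)\le n$. All of them have $|y|\le m+n$.

- By Lemma 2, each $x$ occurs in at most $b(n-1)$ pairs with $|y|-|x|\le t$.
- The remaining pairs have $|x|-|y|\le-t$. By Lemma 2 applied to $y$ and $-t$, each $y$ occurs in at most $b(2D+1)=K$ of them.

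Hence $b(m)b(n)\le b(m)b(n-1)+K\,b(m+n)$, that is,
$$b(m+n)\ge\frac{s(n)}K\,b(m).$$
Iterating from $b(0)=1$ gives $b(jn)\ge(s(n)/K)^j$. Take $j$-th roots and let $j\to\infty$ to get $q^n\ge s(n)/K$. ∎

**Proof of Theorem 1.** Fix $n$ and define
$$A\phi(y)=\sum_{x:\,d(x,y)=n}\phi(x).$$
The isometry $J\phi(x)=\phi(x^{-1})$ of $\ell^p\Gamma$ satisfies $JAJ=s(n)\lambda_{S(n)}$. So we must show that
$$s(n)^{1/p}\le\|A\|_{p\to p}\le C\,s(n)^{1/p}.$$
The lower bound holds because $A\mathbf 1_{\{e\}}=\mathbf 1_{S(n)}$.

If $q=1$, the upper bound is immediate from $\|A\|_{p\to p}\le s(n)\le K$. So assume $q>1$. Summing Lemma 3 over spheres gives
$$b(r+D)\le Lq^r\quad\text{for all real } r\ge0,\qquad\text{where } L=\frac{Kq^{D+1}}{q-1}.$$

Partition the pairs at distance $n$ into the sets
$$E_t=\{(x,y):d(x,y)=n,\ |y|-|x|=t\},\qquad t=-n,\dots,n.$$
By Lemma 2, each $x$ is the first entry of at most $Lq^{(n+t)/2}$ pairs in $E_t$. Likewise each $y$ is the second entry of at most $Lq^{(n-t)/2}$ pairs in $E_t$.

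Let $\|\phi\|_p=\|\psi\|_{p'}=1$, and put $\alpha=\frac1p-\frac12>0$. Hölder's inequality on $E_t$ gives
$$
\begin{aligned}
\sum_{(x,y)\in E_t}|\phi(x)\psi(y)|
&\le\Big(\sum_{(x,y)\in E_t}|\phi(x)|^p\Big)^{1/p}\Big(\sum_{(x,y)\in E_t}|\psi(y)|^{p'}\Big)^{1/p'}\\
&\le\big(Lq^{(n+t)/2}\big)^{1/p}\big(Lq^{(n-t)/2}\big)^{1/p'}\\
&=L\,q^{n/p}\,q^{-\alpha(n-t)}.
\end{aligned}
\tag{2}
$$
Summing over $t$ bounds $\big|\sum_yA\phi(y)\psi(y)\big|$. By duality, and since $q^n\le s(n)$,
$$\|A\|_{p\to p}\le L\,q^{n/p}\sum_{j=0}^{2n}q^{-\alpha j}\le\frac{L}{1-q^{-\alpha}}\;s(n)^{1/p}. \tag{3}$$
This proves Theorem 1. ∎

**Remark.** The first inequality in (3) also holds at $p=2$, where $\alpha=0$. The sum then has $2n+1$ equal terms, which gives the upper bound of order $(n+1)|S(n)|^{-1/2}$ for $\lambda_{S(n)}$. So the extra factor at $p=2$, highlighted in [9], appears because the ratio of a geometric series becomes $1$.

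## 3. The further results of Nica's paper

Nothing in this section is needed for Theorem 1.

### Expansion of spheres

As observed in [9], Theorem 1 implies that spheres expand. For $S=S(n)$ and a finite non-empty set $F\subseteq\Gamma$,
$$|F|=\langle\lambda_S\mathbf 1_F,\mathbf 1_{SF}\rangle\le C\,|S|^{-1/p'}|F|^{1/p}|SF|^{1/p'}.$$
Thus $|SF|\ge C^{-p'}|S||F|$, which is [9, Theorem 2.5].

### Actions on roughly modular graphs

Let a countable group $\Gamma$ act by isometries on the vertex set $X$ of a connected graph, with path metric $d$. Fix $o\in X$. From now on, write $|g|=d(o,go)$ and $S_o(n)=\{g:|g|=n\}$. Put
$$[x,y]_\rho=\{z\in X:d(x,z)+d(z,y)\le d(x,y)+\rho\}.$$
Following [9], assume there are constants $\rho,\nu\ge0$, $q>1$ and $C_0$ such that, for all $x,y,z\in X$ and all integers $k\ge0$:

- **(M)** $[x,y]_\rho\cap[y,z]_\rho\cap[z,x]_\rho\ne\emptyset$.
- **(P)** At most $C_0(k+1)^\nu$ points of $[x,y]_\rho$ lie at distance $k$ from $x$.
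- **(E)** At most $C_0q^k$ elements $g\in\Gamma$ satisfy $d(x,go)\le k$.

For finitely supported $a:\Gamma\to\mathbb C$, let $\lambda(a)\phi(h)=\sum_ga(g)\phi(g^{-1}h)$. The symbol $\lesssim$ hides constants depending only on $\rho,\nu,q,C_0$ and $p$.

**Theorem 4** (Nica [9, Theorem 4.4]). *Let $\gamma=\nu/p'$ if $1<p<2$, and let $\gamma=\nu+1$ if $p=2$. For every $S\subseteq\{g:|g|\le n\}$,*
$$\|\lambda(\mathbf 1_S)\|_{p\to p}\lesssim(n+1)^\gamma q^{n/p}.$$

*Proof.* First take $S=S_o(n)$. As before, $J\lambda(\mathbf 1_S)J$ is the operator whose matrix is the indicator of the union of the sets
$$E_t=\{(g,h):d(go,ho)=n,\ |h|-|g|=t\},\qquad |t|\le n.$$

In place of Lemma 2 we count with medians, as in [9]. Given $(g,h)\in E_t$, let $m$ be a point provided by (M) for $o,go,ho$. Put $u=d(go,m)$, $v=d(ho,m)$ and $w=d(o,m)$. Each of
$$u+v-n,\qquad u+w-|g|,\qquad v+w-|h|$$
lies in $[0,\rho]$. Hence $|v-u-t|\le\rho$, and therefore
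$$\Big|u-\frac{n-t}2\Big|\le\rho,\qquad v\le\frac{n+t}2+\rho.$$

Fix $g$. By (P), applied to $[go,o]_\rho$ and to at most $2\rho+1$ values of $u$, there are $\lesssim(n-t+1)^\nu$ possible points $m$. By (E), each allows $\lesssim q^{(n+t)/2}$ elements $h$. So $g$ is the first entry of $\lesssim(n-t+1)^\nu q^{(n+t)/2}$ pairs in $E_t$. By symmetry, each $h$ is the second entry of $\lesssim(n+t+1)^\nu q^{(n-t)/2}$ pairs.

Use these counts in (2) and sum over $j=n-t$. Since $n+t+1\le2n+1$, we get
$$\|\lambda(\mathbf 1_{S_o(n)})\|_{p\to p}\lesssim(n+1)^{\nu/p'}q^{n/p}\sum_{j=0}^{2n}(j+1)^{\nu/p}q^{-\alpha j},\qquad\alpha=\frac1p-\frac12.$$
The sum is bounded independently of $n$ when $p<2$. It is at most $(2n+1)^{1+\nu/2}$ when $p=2$. This proves the bound for spheres.

Adding the bounds for radii $0,\dots,n$ costs only a constant factor, because $q>1$. This proves the bound for the ball. It passes to subsets $S$ of the ball because the operators have non-negative matrix entries. ∎

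Suppose finally that the action is proper and cocompact, and that balls, annuli of a fixed width, or spheres of radius $n$ have size $\asymp q^n$. Then (E) holds, since every vertex is within bounded distance of the orbit of $o$. Dividing the bound of Theorem 4 by $|S|$ gives the bounds for averaging operators in [9, Theorems 5.1–5.3].

In the spherical case, let $a=\sum_{k\le n}a_k\mathbf 1_{S_o(k)}$ be a radial function. Theorem 4 and Hölder's inequality give a constant $C'$ with
$$\|\lambda(a)\|_{p\to p}\le C'(n+1)^\gamma\sum_{k\le n}|a_k|\,|S_o(k)|^{1/p}\le C'(n+1)^{\gamma+1/p'}\|a\|_p.$$
This is the radial bound of [9, Theorem 5.3].
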